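\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\st}[1]{\par\vspace{2ex}\noindent{\bf #1}}

\begin{document}

\title{\bf ON THE MODULATIONAL STABILITY OF THE SERRE--GREEN--NAGHDI CNOIDAL WAVES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study slow modulations of the periodic travelling waves of the Serre--Green--Naghdi
equations, with no restriction on amplitude or wavelength. We prove that Whitham's modulation
system is strictly hyperbolic at every such wave, a property known so far from numerical
computations, and we separate its four speeds by explicit quantities. As a consequence, near the
origin the spectrum of every wave is purely imaginary.

In two space dimensions the answer is the opposite one: outside a proper analytic subset of the
parameters, every wave is spectrally unstable under oblique long-wave perturbations. Both results
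rest on the definiteness of one quadratic form, which we obtain by trapping the separatrix of a
Riccati equation between two conics.
\end{abstract}

\section{Introduction.}

We consider the Serre--Green--Naghdi equations \cite{Se,GN} for long water waves of depth $h>0$
and velocity $u$,
\begin{equation}\label{sgn}
h_t+(hu)_x=0,\qquad (hu)_t+(hu^2+P)_x=0,\qquad P=\tfrac12gh^2+\tfrac13h^2\ddot h,
\end{equation}
where the dot is $\partial_t+u\partial_x$. They imply the energy balance
$(h{\cal E})_t+(hu{\cal E}+Pu)_x=0$ with ${\cal E}=\frac12u^2+\frac12gh+\frac16\dot h^2$.
On a nonconstant wave travelling with speed $c$ one has
\begin{equation}\label{tw}
u=c-\frac mh,\qquad P=\alpha-\frac{m^2}{h},\qquad
\frac{\dot h^2}{6}=\beta-\frac\alpha h+\frac{m^2}{2h^2}-\frac{gh}{2}=\frac{gR(h)}{2h^2}
\end{equation}
with constants $m\ne0$, $\alpha$, $\beta$ and a cubic $R$. The periodic, or {\it cnoidal}, waves
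are therefore given by
$$h_x^2=\frac{3g}{m^2}R(h),\qquad R=(h-h_0)(h-h_1)(h_2-h),\qquad m^2=gh_0h_1h_2,$$
where $0<h_0<h_1<h_2$ and $h$ oscillates between $h_1$ and $h_2$. For each sign of $m$ they form
a family with parameters $(h_0,h_1,h_2,c)$. Let $L$ be the wavelength, and let a bar denote the
mean over a period in $x$. According to Whitham \cite{Wh}, slow variations of the parameters obey
\begin{equation}\label{wh}
\begin{array}{ll}
(1/L)_t+(c/L)_x=0,& \bar h_t+(\overline{hu})_x=0,\\[2mm]
(\overline{hu})_t+(\overline{hu^2+P})_x=0,\quad&
(\overline{h{\cal E}})_t+(\overline{hu{\cal E}+Pu})_x=0.
\end{array}
\end{equation}
Our first aim is to decide whether (\ref{wh}) is hyperbolic. We then pass to the spectrum of the
linearization of (\ref{sgn}). Finally we allow the perturbations to depend on a second horizontal
variable $x_\perp$, in which case (\ref{sgn}) becomes
\begin{equation}\label{sgn2}
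h_t+{\rm div}(h{\bf u})=0,\qquad (h{\bf u})_t+{\rm div}(h{\bf u}\otimes{\bf u})+\nabla P=0,
\end{equation}
with the same $P$ and with the dot meaning $\partial_t+{\bf u}\cdot\nabla$.

For the Korteweg--de Vries equation the modulation system has Riemann invariants \cite{Wh} and is
strictly hyperbolic \cite{Le}. For equations which are not integrable, hyperbolicity has mostly
been examined numerically or in the limits of small amplitude and large wavelength, see
\cite{BNR,BMR}. A regularized Boussinesq equation was treated recently in \cite{HV}. In the case of
(\ref{sgn}), hyperbolicity is an assumption in the theory of undular bores of El, Grimshaw and
Smyth \cite{EGS}. The work closest to ours is by Tkachenko, Gavrilyuk and Shyue \cite{TGS}. They
expressed the coefficients of (\ref{wh}) through complete elliptic integrals of the three kinds
and concluded, by numerical evaluation, that the speeds are real and distinct. We know of no
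earlier proof.

A {\it Bloch mode} of a cnoidal wave is a nonzero solution of the linearized equations of the form
$e^{\lambda t+ik_\perp x_\perp}\phi(x-ct)$, where $\phi(x+L)=e^{i\xi L}\phi(x)$, the numbers
$\xi,k_\perp$ are real and $|\xi|\le\pi/L$. For (\ref{sgn}) we take $k_\perp=0$. Put
$U=\overline{hu}/\bar h$, so that $c-U=m/\bar h\neq0$. We prove four theorems.

\st{Theorem 1.} {\it Near every cnoidal wave, the four densities in $(\ref{wh})$ are coordinates
on the family of waves, and $(\ref{wh})$ has four real and distinct characteristic speeds.}

\st{Theorem 2.} {\it Write these speeds as $c_j=U+z_j(c-U)$. After a suitable numbering,
$$z_1<-\min\left\{1,\frac{h_2(\bar h-h_1)}{h_1(h_2-\bar h)}\right\}<z_2<\frac{h_0}{\bar h}<z_3<1<z_4.$$}

\noindent
Although (\ref{wh}) is derived formally, it does govern the spectrum near the origin:

\st{Theorem 3.} {\it For every cnoidal wave there is $\lambda_*>0$ such that all Bloch modes of
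$(\ref{sgn})$ with $|\lambda|<\lambda_*$ have ${\rm Re}\,\lambda=0$. Their exponents lie on four
analytic branches $\lambda_j(\xi)=-i(c_j-c)\xi+O(\xi^2)$.}

\st{Theorem 4.} {\it There is a real analytic function $\cal R$ of $(h_1/h_0,h_2/h_0)$, not
identically zero, with the following property. For every cnoidal wave with ${\cal R}\ne0$ there
are $\rho>0$ and $\gamma>0$ such that, for all small $\xi>0$, system $(\ref{sgn2})$ has a Bloch
mode with $k_\perp=\rho\xi$ and ${\rm Re}\,\lambda\ge\gamma\xi$.}

\vspace{2ex}
Thus the unstable waves contain an open dense set of full measure. Theorem 4 is a counterpart, at
arbitrary amplitude, of the oblique instability of small Stokes waves found in \cite{BR,Ha}. It
contrasts with the KP-II equation, whose cnoidal waves are transversely stable \cite{HLP}. We do
not decide what happens on the set ${\cal R}=0$. Also, Theorem 3 says nothing about the spectrum
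far from the origin; instabilities of large steep waves were observed numerically in \cite{CC}.

Our method comes from the theory of limit cycles, in the form used by Iliev, Li and Yu \cite{ILY}
for the eight-loop Hamiltonian. Picard--Fuchs relations reduce a question on zeros to the position
of a separatrix of a Riccati equation, and this position is read from the contact points of the
flow with conics. The passage from the modulation system to the spectrum follows the ideas of
\cite{Ser,BJ,BNR}.

\section{Calculation of the characteristic polynomial $\chi(z)$.}

Galilean changes, the reflection of $x$ and changes of the units of length and time preserve
(\ref{sgn}), (\ref{wh}) and (\ref{sgn2}), up to the value of $g$. So we assume from now on that,
at the wave under study,
$$c=0,\qquad m=1,\qquad \bar h=1,\qquad\mbox{hence}\quad g=1/(h_0h_1h_2),\quad U=-1.$$
A speed $\mu$ then corresponds to $z=1+\mu$. Put $y=1/h-1$, $y_i=1/h_i-1$ and
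$$(y_0,y_1,y_2)=(p,q,-r),\qquad \sigma=\overline{h^{-1}}-1.$$
Let $e_1,e_2,e_3$ be the elementary symmetric functions of $y_0,y_1,y_2$. We have $h_1<1<h_2$,
$\overline{hy}=0$, $\overline{hy^2}=\sigma$ and $\overline{h(q-y)(y+r)}=qr-\sigma$. Therefore
\begin{equation}\label{easy}
p>q>0,\qquad 0<r<1,\qquad 0<\sigma<qr.
\end{equation}
Denote $J_n=\int_{h_1}^{h_2}h^nR^{-1/2}dh$, so that $L\,\overline{h^n}=2m(3g)^{-1/2}J_n$, and let
$\partial_i=\partial/\partial h_i$.

\st{Lemma 1.} {\it The integrals $J_n$ satisfy
$$2R'(h_i)\,\partial_iJ_0=h_iJ_0-J_1,\qquad \partial_iJ_{n+1}=h_i\partial_iJ_n+\tfrac12J_n.$$}
\noindent{\bf Proof.} Write $2J_n$ as an integral over a complex loop which surrounds $[h_1,h_2]$
and leaves $0$ and $h_0$ outside. Then $\partial_i$ multiplies the integrand by $1/(2(h-h_i))$.
This gives the second formula. The first one follows by integrating identity (I) of the Appendix
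over the loop. $\Box$

\vspace{2ex}
Below, $d$ is the differential with respect to $(h_0,h_1,h_2,c)$ at our wave, with $g$ fixed. In
a sum over $i=0,1,2$, the two remaining indices are called $j,k$. Put
$$w_i=\frac{dh_i}{2h_i},\qquad v_i=w_j+w_k.$$
Differentiating the last equality in (\ref{tw}) at fixed $h$, we get a quadratic polynomial
$$a(y)=a_0+a_1y+a_2y^2=d\beta-(1+y)\,d\alpha+(1+y)^2dm=\sum w_i(y-y_j)(y-y_k).$$
Thus $(a_0,a_1,a_2)$ and $(w_0,w_1,w_2)$ are two coordinate systems on the same space, and
\begin{equation}\label{aw}
\begin{array}{lll}
a_0=\sum y_jy_kw_i,\quad& a_1=-\sum y_iv_i,& a_2=\sum w_i,\\[2mm]
dm=a_2,& d\alpha=2a_2-a_1,\quad& d\beta=a_0-a_1+a_2.
\end{array}
\end{equation}
On this space we define the linear forms
$$\nu_0=\frac{dJ_1}{J_0},\qquad \nu_1=\frac{d(J_0-J_1)}{J_0},\qquad
\nu_2=\frac{d(J_{-1}-2J_0+J_1)}{J_0}+3\sigma a_2,$$
$$T_0=(z-1)\nu_0+za_2,\qquad T_1=(z^2-1)\nu_1-a_1,\qquad T_2=(z-1)\nu_2+za_0,$$
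and the quadratic forms
\begin{equation}\label{H}
H=\sum y_iv_i^2+\sum y_jy_kw_i^2+2\sigma a_2^2,
\end{equation}
$$B_z=H+\frac{a_1^2}{1-z^2}-\frac{2z}{1-z}\,a_0a_2,\qquad B_\infty=H+2a_0a_2.$$
Unless stated otherwise, matrices are taken in the coordinates $(a_0,a_1,a_2)$. Let $\chi(z)$ be
the determinant of $T_0,T_1,T_2$.

\st{Proposition 1.} (i) {\it The characteristic polynomial of $(\ref{wh})$ is a nonzero constant
multiple of $\chi(1+\mu)$.}

\noindent
(ii) {\it One has $\chi(z)=(z-1)^2(z^2-1)\det B_z$ for $z\neq\pm1$. Moreover $\chi(1)=1$,
$\deg\chi\le4$, and the coefficient at $z^4$ is $\det B_\infty$.}

\st{Proof.} (i) Let $\Psi=(h,hu,h{\cal E})$ and let $\Phi$ be the vector of the corresponding
fluxes. By (\ref{tw}), on a travelling wave $\Phi=c\Psi+F$, where
$$\Psi=\left(h,\;ch-m,\;(\tfrac12c^2+\beta)h-cm-\alpha+m^2/h\right),$$
$$F=\left(-m,\;\alpha-cm,\;c\alpha-m(\tfrac12c^2+\beta)\right).$$
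Put $\ell=dL/L$. After adding multiples of the first equation to the other three, the
characteristic equations of (\ref{wh}) take the form $K_0=\dots=K_3=0$, where
\begin{equation}\label{K}
K_0=dc+\mu\ell,\qquad (K_1,K_2,K_3)=\mu\,\frac{d(L\overline\Psi)}{L}-dF.
\end{equation}
From $L\,\overline{h^n}=2m(3g)^{-1/2}J_n$ we find
\begin{equation}\label{dL}
\begin{array}{c}
\ell=a_2+\nu_0+\nu_1,\qquad d(L\bar h)/L=a_2+\nu_0,\\[2mm]
d(m^2L\,\overline{h^{-1}})/L=3a_2+\nu_0+2\nu_1+\nu_2.
\end{array}
\end{equation}
Together with (\ref{aw}), this yields
\begin{equation}\label{KT}
\begin{array}{l}
K_1=T_0,\qquad K_2=zK_0-(z+1)T_0-T_1,\\[2mm]
K_3=-(\alpha+\mu)K_0+(\beta+z)T_0+T_1+T_2.
\end{array}
\end{equation}
The forms $T_n$ do not contain $dc$, and (i) follows.

(ii) Take a second polynomial $\tilde a$, with coordinates $\tilde w_i$, and write it as
$b_0+b_1/h+b_2/h^2$. Then
$$b_0=g\sum h_i\tilde w_i,\qquad b_2=\tilde a_2,\qquad h_i\tilde a(y_i)=-gR'(h_i)\tilde w_i.$$
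By Lemma 1 and $J_1=J_0$, $J_{-1}=(1+\sigma)J_0$, we have
$$\begin{array}{rl}
b_0\partial_iJ_1+b_1\partial_iJ_0+b_2\partial_iJ_{-1}
&=h_i\tilde a(y_i)\,\partial_iJ_0+\frac12b_0J_0-\frac12b_2J_{-1}/h_i\\[2mm]
&=\frac12J_0\left[g(1-h_i)\tilde w_i+b_0-(1+\sigma)b_2/h_i\right].
\end{array}$$
Multiply by $dh_i/J_0=2h_iw_i/J_0$, sum over $i$ and add $3\sigma a_2\tilde a_2$. The result is
$$\sum_{n=0}^2\tilde a_n\nu_n=g\sum h_i(1-h_i)w_i\tilde w_i
+g\Big(\sum h_iw_i\Big)\Big(\sum h_i\tilde w_i\Big)+(2\sigma-1)a_2\tilde a_2.$$
This bilinear form is symmetric, and by (II-1) its quadratic form is $H$. Hence the rows of $B_z$
are $T_0/(z-1)$, $T_1/(z^2-1)$, $T_2/(z-1)$. This proves the formula for $\chi$ and gives its
behaviour at infinity. At $z=1$ the forms $T_n$ are $a_2,-a_1,a_0$, so $\chi(1)=1$. $\Box$

\section{The Riccati equation for the mean depth.}

The numbers $p,q,r$ are not independent, because $\bar h=1$. To exploit the relation between
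them, put
$$\kappa=\frac{h_1-h_0}{h_2-h_0},\qquad \omega=\frac{\bar h-h_0}{h_2-h_0},\qquad s=1-\kappa.$$
Then $0<\kappa<\omega<1$. The substitution $h=h_2-(h_2-h_1)\sin^2\varphi$ shows that
$\omega=E/K$, where $K$ and $E$ are the integrals of $(1-s\sin^2\varphi)^{\mp1/2}$ over
$[0,\pi/2]$. They satisfy the classical Picard--Fuchs system
$$2s\,\frac{dE}{ds}=E-K,\qquad 2s(1-s)\frac{dK}{ds}=E-(1-s)K.$$
So $\omega(\kappa)$ solves a Riccati equation, and its graph is an orbit of the vector field
\begin{equation}\label{ric}
V=-2\kappa(1-\kappa)\frac{\partial}{\partial\kappa}
-(\omega^2-2\kappa\omega+\kappa)\frac{\partial}{\partial\omega}.
\end{equation}
It is the separatrix which leaves the saddle-node $(1,1)$ with the expansion
\begin{equation}\label{exp}
\textstyle\omega=1-\frac12s-\frac1{16}s^2-\frac1{32}s^3-\frac{41}{2048}s^4+\ldots
\end{equation}
We compare it with a parabola and a hyperbola through $(1,1)$. The first of the two inequalities
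is classical.

\st{Lemma 2.} {\it Along the separatrix, for $0<\kappa<1$,
$$\Gamma_1=\omega^2-\kappa>0,\qquad \Gamma_2=\omega+\kappa+\kappa\omega-3\omega^2>0.$$}
\noindent{\bf Proof.} By (\ref{exp}), $\Gamma_1=\frac18s^2+\ldots$ and
$\Gamma_2=\frac3{512}s^4+\ldots$, so both are positive near $(1,1)$. If the orbit met the conic
$\Gamma_n=0$, we would have $V\Gamma_n\le0$ at the first meeting point. The two conics are the
graphs $\kappa=\omega^2$ and $\kappa=\omega(3\omega-1)/(1+\omega)$, and substitution gives
$$V\Gamma_1\big|_{\Gamma_1=0}=2\omega^2(1-\omega)^2,\qquad
V\Gamma_2\big|_{\Gamma_2=0}=\frac{3\omega(1-\omega)^4}{(1+\omega)^2}.$$
Both are positive for $0<\omega<1$. Hence the orbit meets neither conic. $\Box$

\st{Corollary 1.} {\it Every cnoidal wave satisfies
$$\Delta:=pq-pr+qr-pqr>0,\qquad 2e_2<3(p-1)qr.$$}
\noindent{\bf Proof.} Consider
$$\Theta=\frac{1-h_0}{1-h_1}-\frac{1-h_0}{h_2-1}=\frac{\omega}{\omega-\kappa}-\frac{\omega}{1-\omega}
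=\frac{2+1/q-1/r}{1+1/p}.$$
The products of $1-\Theta$ and $2\Theta-1$ with $(\omega-\kappa)(1-\omega)$ are $\Gamma_1$ and
$\Gamma_2$. So $\frac12<\Theta<1$. As $e_2=pq-pr-qr$, the last expression for $\Theta$ turns
these bounds into the stated ones. $\Box$

\section{The zeros of $\chi(z)$.}

We determine the sign of $\chi$ at $h_0$, at infinity and at
$$z_*=-\min\{1,q/r\}.$$
The first of these steps is the decisive one, and it uses both inequalities of Corollary 1.

\st{Proposition 2.} {\it The form $B_{h_0}$ is positive definite. In particular $\chi(h_0)<0$.}

\st{Proof.} Since $h_0=1/(1+p)$, we have
$$B_{h_0}=H-\frac2p\,a_0a_2+\frac{(1+p)^2}{p(p+2)}\,a_1^2.$$
Let first $p>1$. By (III-1),
$$pB_{h_0}\ge\Delta(w_0^2+w_1^2+w_2^2)+\Omega,$$
$$\Omega=(p-q)(p+r)(w_1+w_2)^2+(p-1)\left[q(p+r)w_2^2-r(p-q)w_1^2\right].$$
The binary form $\Omega$ has a positive coefficient at $w_2^2$, and its determinant equals
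$(p-q)(p+r)(p-1)(\Delta+2qr)$. As $\Delta>0$, the claim follows.

Let now $p\le1$, and put $\eta=(1-p)/(2p)\ge0$. By (II-2) and (II-3),
$$B_{h_0}=\sum d_iv_i^2+(2\sigma-e_2)a_2^2+\left(\frac{(1+p)^2}{p(p+2)}-\eta\right)a_1^2,$$
$$d_i=y_i+y_jy_k+\eta(y_i-y_j)(y_i-y_k).$$
The coefficient at $a_1^2$ is positive, since its first term exceeds $1/(2p)$. The coefficient at
$a_2^2$ is positive, since $e_2<0$ by Corollary 1. Next, $d_0\ge p-qr>0$. Finally, $d_1$ and $d_2$
are positive by (III-2), (III-3) and $\Delta>0$. The forms $v_0,v_1,v_2$ are independent, so
$B_{h_0}$ is positive definite. $\Box$

\vspace{2ex}
Denote by $\bf 1$ the vector $a=(1,0,0)$. All the forms $B_z$ take the same value on it, so
\begin{equation}\label{one}
B_z({\bf 1})=B_\infty({\bf 1})=H({\bf 1})>0.
\end{equation}
Let $A$ be the restriction of $H+a_0a_2$ to the plane $a_1=0$. Letting $z\to-1$ in
Proposition 1 (ii), we obtain $\chi(-1)=-4\det A$.

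\st{Lemma 3.} {\it If $q<r$, then $B_{z_*}$ takes a negative value. If $q\ge r$, then $A$ takes
a negative value. In both cases $B_\infty$ takes a negative value.}

\st{Proof.} If $q<r$, take $w=(1,0,0)$. Then $a=(-qr,r-q,1)$ and $H=q-r-qr+2\sigma$. By
(\ref{easy}),
$$B_{-q/r}=-(r-q)(1-r)-2(qr-\sigma)<0,\qquad B_\infty=q-r-3qr+2\sigma<0.$$
If $q\ge r$, take $w=(1-\theta,1-\theta,2\theta-1)$ with $\theta=2r/(p+q+2r)\in(0,\frac12)$. Then
$a_2=1$, $a_1=0$, $a_0<0$ and
$$A=2r(1-\theta)(3\theta-2)-r(p+q)(1-\theta)(2-\theta)-2pq\,\theta(1-2\theta)+2\sigma.$$
We drop the third term and use $2\sigma<r(p+q)=2r^2(1-\theta)/\theta$. This gives
$$A<2r(1-\theta)\left[3\theta-2+r\,\frac{3\theta-1-\theta^2}{\theta}\right].$$
For fixed $\theta$ the bracket is affine in $r$. It equals $3\theta-2<0$ at $r=0$ and
$(2\theta-1)(\theta+1)/\theta<0$ at $r=1$. Hence $A<0$, and $B_\infty=A+a_0a_2<0$ as well. $\Box$

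\st{Proposition 3.} {\it The form $B_\infty$ has two positive eigenvalues and a negative one. In
particular $\deg\chi=4$ and $\chi(z)\to-\infty$ as $z\to\pm\infty$.}

\st{Proof.} Note that $e_3=-pqr<0$ and $1+e_1>p+q$. Put
$$X=(1+e_1)(e_2+e_3)-4e_3,\qquad Y=(1+e_1)^2+4e_3.$$
Then $Y>(p+q)^2-4pq>0$ and $X+Y=(1+e_1)(1+p)(1+q)(1-r)>0$.

Suppose $X>0$. On the plane $a_2=0$ we have $B_\infty=\sum(y_i+y_jy_k)w_i^2$. In the coordinates
$w_0,w_1$ this binary form has determinant $X$, and at $w=(1,-1,0)$ it equals $(p+q)(1-r)>0$. So
it is positive definite, and Lemma 3 gives the claim.

Suppose $X\le0$. Then $e_2<|e_3|$ and $|X|<Y$. By (IV), the determinant of $B_\infty$ in the
coordinates $w$ is
$$4e_3Y+(2\sigma-e_2)X\le4e_3Y+e_2|X|\le3e_3Y<0.$$
Together with (\ref{one}), this gives the claim again. $\Box$

\st{Proposition 4.} {\it One has $\chi(z_*)>0$.}

\st{Proof.} If $q\ge r$, then $A$ is indefinite by Lemma 3 and (\ref{one}). So
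$\chi(-1)=-4\det A>0$.

Let $q<r$. We already know that $\chi$ has a zero in $(h_0,1)$ and another one in $(1,\infty)$.
Hence $\det B_z$ has at most two zeros in $(-1,h_0)$, counted with multiplicity. The multiplicity
of a zero is at least the dimension of the kernel of $B_z$. Let
$\gamma_1\le\gamma_2\le\gamma_3$ be the eigenvalues of $B_z$. All of them are positive at $h_0$.
For $z>-1$ close to $-1$, the form $B_z$ is positive definite on the plane $a_2=0$ by
(\ref{one}), so $\gamma_2>0$ there. By Lemma 3, $\gamma_1(z_*)<0$, and $\gamma_1$ vanishes at
some $z'\in(z_*,h_0)$.

If $\gamma_2(z_*)<0$, then $\gamma_2$ vanishes twice, and we get three zeros. If
$\gamma_2(z_*)=0$, then $z_*$ and $z'$ are the only zeros and both are simple. In that case
$\gamma_2$ vanishes only at $z_*$, so it is positive on both sides of $z_*$. Then $\det B_z$ does
not change sign at a simple zero, which is absurd. Thus $\gamma_2(z_*)>0$ and $\det B_{z_*}<0$,
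that is, $\chi(z_*)>0$. $\Box$

\st{Proof of Theorems 1 and 2.} At the points $-\infty,z_*,h_0,1,+\infty$ the quartic $\chi$ has
the signs $-,+,-,+,-$. So it has one simple zero in each of the four intervals between them. Since
$q/r=h_2(1-h_1)/(h_1(h_2-1))$, these are the intervals of Theorem 2. The Jacobian of the four
densities is the coefficient at $\mu^4$ in the characteristic polynomial, and it is nonzero by
Proposition 3. $\Box$

\section{The spectrum near the origin.}

We treat (\ref{sgn}) and (\ref{sgn2}) together. Put $W=\dot h$ and ${\bf X}=(h,u,P,W)$. Near our
wave $u\ne0$, and (\ref{sgn}) is equivalent to
$$h_x=\frac{W-h_t}{u},\quad u_x=-\frac Wh,\quad P_x=uW-hu_t,\quad
W_x=\frac{3P/h^2-3g/2-W_t}{u}.$$
We write this as ${\bf X}_x={\bf f}({\bf X})+{\bf G}({\bf X}){\bf X}_t$. From now on ${\bf X}(x)$
denotes the wave, and all neighbouring waves are placed with a crest at $x=0$. Thus $W(0)=0$ and
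$W_x(0)\ne0$. Let $\phi$ be the perturbation of $\bf X$ and $\psi$ that of the transverse
velocity. A Bloch mode of (\ref{sgn2}) solves
\begin{equation}\label{lin}
\phi_x=({\bf f}'+\lambda{\bf G})\phi+ik_\perp\psi\,(0,-1,-1,0),\qquad
\psi_x=\lambda h\psi+ik_\perp\phi_P,
\end{equation}
where we used $hu=-1$. On the wave $h{\cal E}+P=\beta h$, so the linearized conservation laws read
\begin{equation}\label{cons}
\lambda\Psi'\phi+(\Phi'\phi)_x+ik_\perp\psi\,(h,-1,\beta h)=0.
\end{equation}
Here a prime is the differential in $\bf X$. For (\ref{sgn}) one puts $k_\perp=0$ and omits $\psi$.
Let $\cal M$ be the monodromy matrix over $[0,L]$, of order $N=5$ or $N=4$ respectively. Bloch
modes correspond to the zeros of the entire function ${\cal D}=\det({\cal M}-e^{i\xi L})$.

\st{Proposition 5.} {\it Fix a real $\rho$ and put $\lambda=-i\mu\xi$, $k_\perp=\rho\xi$,
$z=1+\mu$. As $\xi\to0$, the function $\xi^{-N}{\cal D}$ tends, locally uniformly in
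$\mu\in\mathbb C$, to a nonzero constant multiple of}

\noindent
(i) {\it $\chi(z)$, in the case of $(\ref{sgn})$;}

\noindent
(ii) {\it the determinant of the following system for $(a,\psi_1)\in\mathbb C^4$, in the case of
$(\ref{sgn2})$:}
\begin{equation}\label{lim}
\begin{array}{ll}
T_0=\rho\psi_1,& T_1=-z\rho\psi_1+\rho^2\sigma\ell,\\[2mm]
T_2=-\rho^2\sigma\ell,\qquad& z\psi_1=-\rho(a_1+\nu_1+\nu_2).
\end{array}
\end{equation}

\noindent{\bf Proof.} Take complex unknowns $dh_0,dh_1,dh_2,\ell',\psi_0$, put $dc=-\mu\ell'$ and
consider
\begin{equation}\label{ans}
\phi=-\frac{\ell'}{i\xi}\,{\bf X}_x+d{\bf X},\qquad \psi=\psi_0-\rho\ell'P.
\end{equation}
Travelling waves satisfy ${\bf X}_x={\bf f}-c{\bf G}{\bf X}_x$, whence
$(d{\bf X})_x={\bf f}'d{\bf X}-dc\,{\bf G}{\bf X}_x$. It follows that (\ref{ans}) solves
(\ref{lin}) up to $O(\xi)$. The exact solution with the same value at $x=0$ therefore differs from
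(\ref{ans}) by $O(\xi)$ on $[0,L]$.

At $x=0$, pair the functionals $\phi_W$, $\Phi'\phi$ with the vectors ${\bf X}_x$,
$\partial_i{\bf X}$. The resulting matrix is block diagonal, with invertible blocks $W_x(0)$ and
$\partial F/\partial(h_0,h_1,h_2)$. So these functionals and these vectors are bases. In
particular, the map from the unknowns to the initial value has determinant
$\xi^{-1}(C+O(\xi))$ with a constant $C\ne0$.

Now apply the functionals to $\phi(L)-e^{i\xi L}\phi(0)$. Since
$(d{\bf X})(L)=(d{\bf X})(0)-L\ell\,{\bf X}_x(0)$, the first one gives
$$LW_x(0)(\ell'-\ell)+O(\xi).$$
For the other three we integrate (\ref{cons}) over $[0,L]$. The term with ${\bf X}_x$ drops out,
because $\Phi'{\bf X}_x=0$ and $\int_0^L\Psi'{\bf X}_x\,dx=0$. Moreover,
$\int_0^L\Psi'd{\bf X}\,dx=d(L\overline\Psi)-L\ell\Psi(0)$ and
$\Phi'd{\bf X}=dF+\Psi\,dc$. With the notation (\ref{K}), we get
$$i\xi L\left[(K_1,K_2,K_3)-\rho\,(\overline{h\psi},-\overline\psi,\beta\,\overline{h\psi})
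+\mu\Psi(0)(\ell'-\ell)+O(\xi)\right],$$
where $\psi$ is taken from (\ref{ans}). In the same way, the second equation in (\ref{lin}) shows
that $\psi(L)-e^{i\xi L}\psi(0)$ equals
$$i\xi L\left[-\mu\,\overline{h\psi}-\psi_0+\rho\,d(L\overline P)/L+\rho P(0)(\ell'-\ell)+O(\xi)\right].$$
Hence $\xi^{-N}{\cal D}$ converges to a nonzero constant times the determinant of the leading
terms.

The first equation eliminates $\ell'=\ell$, after which $K_0=0$. Without $\psi$, (\ref{KT}) gives
(i). For (ii), replace $\psi_0$ by the unknown
$\psi_1=\overline{h\psi}=\psi_0-\rho\ell(\alpha-1)$. By (\ref{tw}) and (\ref{dL}),
$$\overline\psi=\psi_1+\rho\sigma\ell,\qquad d(L\overline P)/L=(\alpha-1)\ell-(a_1+\nu_1+\nu_2).$$
Substituting these and (\ref{KT}), we arrive at (\ref{lim}). $\Box$

\st{Proof of Theorem 3.} At $\lambda=0$, the matrix $\cal M$ fixes ${\bf X}_x(0)$ and adds a
multiple of it to each $\partial_i{\bf X}(0)$. So it is unipotent, and a Bloch mode with small
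$\lambda$ has small $\xi$. By Proposition 5 (i), the Taylor series of ${\cal D}(\lambda,\xi)$
begins with a nonzero multiple of the quartic form $\xi^4\chi(1+i\lambda/\xi)$. As $\deg\chi=4$,
the function ${\cal D}(\cdot,\xi)$ has exactly four zeros near the origin for small $\xi$. As the
zeros of $\chi$ are simple, the implicit function theorem gives them as analytic branches
$\lambda_j=-i(z_j-1)\xi+O(\xi^2)$.

The change $(x,t,W)\to(-x,-t,-W)$ preserves both the equations and the wave. Combined with complex
conjugation, it sends a Bloch mode with parameters $(\lambda,\xi)$ to one with parameters
$(-\bar\lambda,\xi)$. Thus $-\overline{\lambda_j}$ is again one of the four zeros. The $z_j$ are
real and distinct, so for small $\xi$ this zero can only be $\lambda_j$. Hence
${\rm Re}\,\lambda_j=0$. $\Box$

\section{The oblique perturbations.}

By Proposition 3 we may use the coordinates $n=B_\infty a$, that is
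$$n_0=\nu_0+a_2,\qquad n_1=\nu_1,\qquad n_2=\nu_2+a_0.$$
Let $C(n)$ be the quadratic form with matrix $B_\infty^{-1}$. It has two positive eigenvalues, so
it takes a positive value on every plane. Put
$$S_z=2(z-1)n_0n_2+(1-z^2)n_1^2,$$
\begin{equation}\label{Q}
Q_{z,\rho}=C+S_z+\frac{\rho^2}{1+\rho^2}(zn_1+n_2)^2+\rho^2\sigma(n_0+n_1)^2.
\end{equation}
Its determinant is a polynomial in $z$ with leading term $z^4/(1+\rho^2)$.

\st{Lemma 4.} {\it For $z\ne0$, system $(\ref{lim})$ has a nonzero solution if and only if
$\det Q_{z,\rho}=0$. Moreover, $\det Q_{z,0}=\chi(z)/\det B_\infty$.}

\st{Proof.} We have $\ell=n_0+n_1$ and
$$T_2=a_0+(z-1)n_2,\qquad -T_1=a_1+(1-z^2)n_1,\qquad T_0=a_2+(z-1)n_0.$$
These are the rows of $Q_{z,0}$, which proves the second claim. They also give
$$a_1+\nu_1+\nu_2=z(zn_1+n_2)-T_1-T_2.$$
The equations for $T_1,T_2$ in (\ref{lim}) imply $T_1+T_2=-z\rho\psi_1$. So for $z\neq 0$ the last
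equation of (\ref{lim}) can be replaced by $\psi_1=-\rho(zn_1+n_2)/(1+\rho^2)$. With this value,
the other three say that $n$ lies in the kernel of $Q_{z,\rho}$. $\Box$

\vspace{2ex}
In the variables $\zeta_0=n_0+n_1$, $\zeta_1=n_1$, $\zeta_2=n_1+n_2$, and with $\mu=z-1$,
$\delta=1/(1+\rho^2)$, formula (\ref{Q}) reads
\begin{equation}\label{QG}
Q_{z,\rho}=G-\delta(\zeta_2+\mu\zeta_1)^2+2\mu\zeta_0(\zeta_2-\zeta_1)+\frac\sigma\delta\,\zeta_0^2,
\qquad G=C+\zeta_2^2-\sigma\zeta_0^2.
\end{equation}

\st{Lemma 5.} {\it There is a real analytic function ${\cal R}\not\equiv0$ of
$(h_1/h_0,h_2/h_0)$ such that, if ${\cal R}\ne0$, then $Q_{z,\rho}$ has rank at least two for
all real $z$ and $\rho$.}

\st{Proof.} Let $(G_{ij})$ be the matrix of $G$ in the variables $\zeta$, and put
$$D_0=G_{11}G_{22}-G_{12}^2,\qquad D_1=G_{11}-2\mu G_{12}+\mu^2G_{22},$$
$$D_2=G_{01}-\mu-\mu(G_{02}+\mu).$$
Suppose that the rank is at most one, so that all minors of order two vanish. The restriction to
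$\zeta_0=0$ gives $D_0=\delta D_1$. The restriction to the span of $(1,0,0)$ and $(0,1,-\mu)$
gives $(G_{00}+\sigma/\delta)D_1=D_2^2$. Pairing these two vectors with $(0,1,0)$ and $(0,0,1)$
gives a third relation, $f_1=0$. Hence $\mu$ is a common zero of
$$\begin{array}{l}
f_1=(G_{01}-\mu)(G_{12}-\mu G_{22})-(G_{02}+\mu)(G_{11}-\mu G_{12}),\\[2mm]
f_2=D_0(G_{00}D_1-D_2^2)+\sigma D_1^2.
\end{array}$$
Let $\cal R$ be their resultant, as polynomials of degrees $2$ and $4$ in $\mu$. By (\ref{aw}) and
(\ref{H}) it is a rational function of $y_0,y_1,y_2,\sigma$. It is regular when the $y_i$ are
distinct and $\det B_\infty\ne0$, so it is analytic on the family of waves.

We first show that this rational function is not zero. For this we may use any complex values.
Let the $y_i$ be the cube roots of unity and $\sigma=\frac72$. Then
$w_i=\frac13(a_2+a_0y_i+a_1y_i^2)$, and
$$3B_\infty=(a_0+4a_2)^2+(a_1-2a_2)^2+a_2^2,\qquad C=3\left[n_0^2+n_1^2+(n_2-4n_0+2n_1)^2\right].$$
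This gives $G_{01}=-63$, $G_{02}=-12$, $G_{11}=81$, $G_{12}=15$, $G_{22}=4$. Thus
$f_1=19\mu^2-24\mu+27$, which is irreducible over $\mathbb Q$. The polynomial $2f_2$ has integer
coefficients, and its leading coefficient $-86$ is not divisible by $19$. By Gauss' lemma $f_1$
does not divide $f_2$. So ${\cal R}\ne0$ at this point.

It remains to see that no algebraic relation between $y_0,y_1,y_2,\sigma$ holds on the whole
family of waves. These quantities are birationally equivalent to
$$\kappa,\qquad\omega,\qquad \tau=\frac{h_0}{h_2-h_0},\qquad
\Pi=(h_2-h_0)\overline{h^{-1}}=\frac1{2K}\int_\kappa^1\frac{dx}{(x+\tau)\sqrt{R_0(x)}},$$
where $R_0=x(x-\kappa)(1-x)$. Here $\kappa\in(0,1)$ and $\tau>0$ are free parameters. Fix $\kappa$
and continue $\Pi$ analytically while $-\tau$ runs along a loop which surrounds $[0,\kappa]$ and
crosses $(\kappa,1)$ once. The root $\sqrt{R_0}$ is single-valued along this loop, so every turn
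adds to $\Pi$ the same nonzero residue term. Hence $\Pi$ is not algebraic in $\tau$. A polynomial
relation would therefore reduce, coefficient by coefficient in $\tau$ and $\Pi$, to relations
between $\kappa$ and $\omega(\kappa)$. These are trivial, because $\omega\sim2/\log(1/\kappa)$ as
$\kappa\to0$. $\Box$

\st{Proof of Theorem 4.} Assume ${\cal R}\ne0$. For $z\in[z_*,1]$ and $\rho\ge0$, let
$\gamma_1\le\gamma_2\le\gamma_3$ now be the eigenvalues of $Q_{z,\rho}$. By (\ref{Q}) they are
nondecreasing in $\rho$. On the plane $n_0=0$ we have $Q_{z,\rho}\ge C$, so $\gamma_3>0$
everywhere. We need three facts about $\gamma_2$.

\vspace{1ex}
1) {\it For all $\rho$, $\gamma_2>0$ at $z=z_*$ and at $z=1$.} At these points $\chi>0$, so
$\det Q_{z,0}<0$ by Lemma 4. As $\gamma_3>0$, this gives $\gamma_2>0$ for $\rho=0$, and hence for
all $\rho$.

\vspace{1ex}
2) {\it $\gamma_2<0$ at $z=h_0$, $\rho=0$.} As matrices, $B_z=B_\infty+S_z^{-1}$ and
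$Q_{z,0}=B_\infty^{-1}+S_z$. By Proposition 2 there is a basis in which $B_{h_0}$ is the identity
and $B_\infty={\rm diag}(b_1,b_2,b_3)$. In the dual basis, $Q_{h_0,0}$ is diagonal with entries
$1/b_n+1/(1-b_n)=1/(b_n(1-b_n))$. One of the $b_n$ is negative, so $\gamma_1<0$. Since
$\det Q_{h_0,0}>0$ and $\gamma_3>0$, we get $\gamma_2<0$.

\vspace{1ex}
3) {\it For large $\rho$, $\gamma_2>0$ on the whole of $[z_*,1]$.} Choose a vector with
$\zeta_0=0$ and $C>0$, and another one with $\zeta_0\ne0$. By (\ref{QG}), $Q_{z,\rho}$ is positive
definite on their span when $\delta$ is small, uniformly in $z\in[z_*,1]$.

\vspace{1ex}
By 2) and 3), there is a largest $\rho_0>0$ for which $\min_{[z_*,1]}\gamma_2\le0$. At $\rho_0$
this minimum is zero, and by 1) it is attained at an interior point $z_0$. Lemma 5 gives
$\gamma_1(z_0,\rho_0)<0$. Hence there is a real neighbourhood of $z_0$ in which
$\gamma_1<0<\gamma_2$ for all $\rho$ slightly larger than $\rho_0$. For such $\rho$, the polynomial
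$\det Q_{z,\rho}$ has no zero in this neighbourhood. But it has a complex zero which tends to
$z_0$ as $\rho\to\rho_0$. We can therefore fix $\rho>\rho_0$ for which this real polynomial has a
zero $\hat z$ with ${\rm Im}\,\hat z>0$.

By Lemma 4, the determinant of (\ref{lim}) vanishes at $\hat z$ and is not identically zero. By
Proposition 5 (ii) and Hurwitz' theorem, for small $\xi>0$ there is a Bloch mode with
$k_\perp=\rho\xi$ and $\lambda=-i\xi(\hat z-1+o(1))$. Its growth rate is
${\rm Re}\,\lambda=\xi\,({\rm Im}\,\hat z+o(1))$. $\Box$

\section{Appendix}

The identities below are obtained by expanding both sides. We use (\ref{aw}), $v_i=a_2-w_i$,
$h_i=1/(1+y_i)$ and $g=1/(h_0h_1h_2)$. The quantities $\Omega$, $d_i$, $X$, $Y$ are defined in
Section 4.

\vspace{2ex}\noindent
(I) \ $\displaystyle\frac{d}{dh}\,\frac{\sqrt R}{h-h_i}
=-\frac1{2\sqrt R}\left(\frac{R'(h_i)}{h-h_i}+h-h_i\right)$

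\vspace{2ex}\noindent
(II-1) \ $g\sum h_i(1-h_i)w_i^2+g\left(\sum h_iw_i\right)^2=a_2^2+\sum y_iv_i^2+\sum y_jy_kw_i^2$

\vspace{2ex}\noindent
(II-2) \ $\sum y_jy_kw_i^2=\sum y_jy_kv_i^2+2a_0a_2-e_2a_2^2$

\vspace{2ex}\noindent
(II-3) \ $a_1^2-4a_0a_2=\sum(y_i-y_j)(y_i-y_k)v_i^2$

\vspace{2ex}\noindent
(III-1) \ $pH-2a_0a_2=\Delta(w_0^2+w_1^2+w_2^2)+(qr+2p\sigma)a_2^2+\Omega$

\vspace{2ex}\noindent
(III-2) \ $2p\,d_1=[1+p+q(1-p)]\Delta+q^2(1-p)^2(1-r)$

\vspace{2ex}\noindent
(III-3) \ $2p\,d_2=[1+p-r(1-p)]\Delta+r^2(1-p)^2(1+q)$

\vspace{2ex}\noindent
(IV) \ In the coordinates $w$, the matrix of $B_\infty$ has the entry $y_j+y_k+3y_jy_k+2\sigma$ at
the place $(i,i)$ and the entry $y_k(1+y_i+y_j)+2\sigma$ at the place $(i,j)$. Its determinant is
$4e_3Y+(2\sigma-e_2)X$.

\end{document}
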